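# Absorption-emission codes with asymptotically least angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least total angular momentum at which $K$ logical states can be protected against all transitions of order up to $t$, with vanishing error in the Knill–Laflamme conditions. For every fixed $K\ge2$ it is $J=(\sqrt3/\pi+o(1))Kt^2$. Above this threshold we construct absorption-emission (AE) codes whose error is exponentially small in $t$. A qubit then needs $J\approx1.103\,t^2$, compared with $2t^2$ for the exact codes of Aydin and Barg. Below the threshold the error of every code is bounded away from zero. In particular, exact AE, spin, and permutation-invariant codes miss the quantum Hamming bound by a factor of at least $2\sqrt3/\pi$, the reciprocal of the density of the hexagonal circle packing.

## I. Introduction

A qubit stored in a rotational manifold of an atom or a molecule is exposed to absorption, emission, and dephasing. AE codes were introduced in [1] to protect against these processes. Their cost is the total angular momentum $J$ of the host system, so the basic question is how small $J$ can be when transitions up to order $t$ must be corrected.

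Aydin and Barg [2] showed that permutation-invariant (PI) codes of length $n$ give AE codes with $J=n/2$. Using the codes of [3, 4], they obtained $J=2t^2+t+\frac12$ for a qubit and $J=(K-1)(2t+1)^2/2$ for $K$ logical states. Numerical work [5] later suggested that the optimum for a qubit is $2J=3t^2+3t+1$. Quadratic lower bounds appeared in [6–8]. The strongest are $2J\ge2t^2+3t+2$ for a qubit, due to Zhang and Chen [7], and the Hamming bound $2J\ge(1-o(1))Kt^2$, due to Barg [8]. Whether the coefficient in the qubit bound can be attained was left open in [7].

In this paper we improve both sides, and they meet once a vanishing error is allowed. Our codes adapt the hexagonal code of Gottesman, Kitaev, and Preskill (GKP) [9] to a spin. Spin versions of the square GKP code were studied in [10], and approximate AE codes in [11]. Our contribution here is an exponential error estimate, uniform over all transitions of order up to $t$, that holds down to the optimal $J$.

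For the converse we reduce the problem to the Cohn–Elkies linear program for circle packing [12], which was recently shown to be sharp [13]. Burchards [14] applied the Cohn–Elkies method to bosonic codes. As in his work, degenerate codes require an extra inequality between the auxiliary function and its Fourier transform. We prove this inequality for every sharp function in the plane.

## II. Preliminaries

Let $\mathcal H_J$ be the span of $|J,m\rangle$, $-J\le m\le J$, and put $n=2J$, $N=n+1$. A $K$-dimensional code is the image of an isometry $V:\mathbb C^K\to\mathcal H_J$. The transitions of order up to $t$ form the set
$$\mathcal E_t=\{\hat E^{r,\delta J}_{\delta m}:|\delta J|,|\delta m|\le r\le t\},$$
where $\hat E^{r,\delta J}_{\delta m}$ is a component of a rank-$r$ spherical tensor from $\mathcal H_J$ to $\mathcal H_{J+\delta J}$ [1, 2]. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

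### A. Spin codes and permutation-invariant codes

Let $\mathcal T_k$ be the span of the spherical tensors of rank at most $k$ on $\mathcal H_J$. Equivalently, it consists of the polynomials of degree at most $k$ in $J_x,J_y,J_z$.

The products $E^\dagger E'$ with $E,E'\in\mathcal E_t$ span $\mathcal T_{2t}$. Indeed, they have rank at most $2t$, and those with $\delta J=0$ already span $\mathcal T_t\mathcal T_t$. The Knill–Laflamme (KL) conditions therefore say that $V^\dagger EV$ is scalar for all $E\in\mathcal T_{2t}$. The same conditions define spin codes and PI qubit codes of length $n$ that correct $t$ errors [15].

### B. Approximate error correction

**Definition II.1.** The *order-$t$ defect* of a code is
$$\varepsilon=\max_{E\in\mathcal T_{2t},\ \|E\|\le1}\Big\|V^\dagger EV-\frac{\operatorname{tr}V^\dagger EV}{K}\,I\Big\|.$$

Exact codes are those with $\varepsilon=0$. A small defect has the expected operational meaning.

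**Proposition II.1.** *Every channel with Kraus operators $M_a$ in the span of $\mathcal E_t$ can be reversed on the code with worst-case entanglement fidelity at least $1-K\varepsilon$.*

*Proof.* The adjoint of the complementary channel sends $X$ to $V^\dagger EV$, where $E=\sum X_{ab}M_a^\dagger M_b\in\mathcal T_{2t}$ and $\|E\|\le\|X\|$. It is thus within $\varepsilon$ of the adjoint of a constant channel. The completely bounded norm of a map into $K\times K$ matrices is at most $K$ times its norm, so the two channels are within diamond distance $K\varepsilon$. By [16], the optimal worst-case recovery fidelity is at least the worst-case fidelity between these two channels. This is at least $(1-K\varepsilon/2)^2$ when $K\varepsilon\le1$. ∎

### C. The circle-packing function

We use the convention $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The following result is [13, Theorem 1.1], multiplied by a constant. Its proof is computer-assisted, and we need it only for the lower bound.

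**Theorem II.2** ([13]). *There is a real radial Schwartz function $f$ on $\mathbb R^2$ with $f(0)=1$, $\hat f(0)=\sqrt3/2$, $\hat f\ge0$, and $f(x)\le0$ for $|x|\ge1$.*

## III. Code construction

### A. Hexagonal AE codes

**Construction III.1.** Let $g=\lceil\sqrt3\,t\rceil$, $m_0=J-\lfloor J\rfloor$, and $\delta,\lambda>0$. Define the code $\mathcal Q_{K,t,\delta,\lambda}$ by the basis
$$|c_j\rangle\propto\sum_{\substack{l\equiv j\ (\mathrm{mod}\ K)\\ |l|\le\delta Kt}}\exp\Big(\frac{i\pi l^2}{2K}-\frac{\lambda l^2}{2K^2t}\Big)\,|J,m_0+gl\rangle,\qquad 0\le j<K.$$

The spacing $g$ is smaller than $2t$, so errors do connect neighboring levels. The quadratic phase makes these contributions cancel.

**Theorem III.1.** *For every $\eta>0$ there are $\delta,\lambda,c,t_0>0$ such that, for all $t\ge t_0$, all $K\ge2$, and all*
$$J\ge(1+\eta)\frac{\sqrt3}{\pi}Kt^2,$$
*the code $\mathcal Q_{K,t,\delta,\lambda}$ has order-$t$ defect at most $e^{-ct}$.*

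The proof is in Appendix A.

### B. A matching lower bound

**Theorem III.2.** *For every $K\ge2$ and $0<\eta<1$ there are $\varepsilon_0,t_0>0$ such that, for $t\ge t_0$ and*
$$J\le(1-\eta)\frac{\sqrt3}{\pi}Kt^2,$$
*every $K$-dimensional code in $\mathcal H_J$ has order-$t$ defect at least $\varepsilon_0$.*

No assumption is made on the coefficients, supports, or degeneracy of the code. The proof is in Appendices B and C. The two theorems give the following.

**Corollary III.3.** *Fix $K\ge2$.*

1. *If $\varepsilon_t\to0$ and $\log(1/\varepsilon_t)=o(t)$, then the least $J$ hosting a $K$-dimensional code with order-$t$ defect at most $\varepsilon_t$ is $(\sqrt3/\pi+o(1))Kt^2$.*
2. *Every exact $K$-dimensional AE or spin code of order $t$ has $J\ge(\sqrt3/\pi-o(1))Kt^2$. Every $K$-dimensional PI qubit code correcting $t$ errors has length at least $(2\sqrt3/\pi-o(1))Kt^2$.*

### C. Our construction and prior results

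The table lists the leading coefficient of $J/t^2$.

| | $K=2$ | general $K$ |
|---|---|---|
| Exact codes [2–4] | $2$ | $2(K-1)$ |
| Conjectured exact optimum [5] | $1.5$ | |
| **Codes with defect $e^{-ct}$ (Theorem III.1)** | $1.1026\ldots$ | $0.5513\ldots K$ |
| **Lower bound (Theorem III.2)** | $1.1026\ldots$ | $0.5513\ldots K$ |
| Previous lower bounds [7, 8] | $1$ | $0.5K$ |

Our codes lower $J$ by about 45% for a qubit, and by a factor approaching $2\pi/\sqrt3\approx3.63$ for large $K$. Part 2 of Corollary III.3 answers the question of [7] in the negative.

## IV. Summary and concluding remarks

Our results are as follows.

(1) Hexagonal AE codes correct order-$t$ transitions with exponentially small error at $J=(\sqrt3/\pi+\eta)Kt^2$, for every $\eta>0$.

(2) The constant $\sqrt3/\pi$ is optimal among codes with vanishing defect.

(3) The same constant improves the lower bound for exact AE, spin, and PI codes for every $K\ge2$.

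The results are asymptotic in $t$, and our codes are not exact. We do not determine the optimal constant for defect exactly zero. If the conjecture of [5] holds, it is strictly larger than the constant found here.

## Appendix A. Proof of Theorem III.1

Put $D=2t$ and assume the hypothesis on $J$, so that $D^2\le4J$. In this appendix $C$ denotes absolute constants, $\delta$ is small, and $t$ is large. For $E\in\mathcal T_D$ with $\|E\|\le1$, let
$$e_q(x)=\langle J,x+q/2|E|J,x-q/2\rangle .$$

**Lemma A.1.** *Let $\sigma_0=1$ and $\sigma_g=1/2$. For $q\in\{0,g\}$, the function $e_q$ extends analytically to $|z|\le8\delta J$, and there*
$$|e_q(z)|\le C\exp\big((1+\vartheta)\,\sigma_qD\,|\operatorname{Im}z|/J\big),\qquad\vartheta=O(\delta^2+1/t).$$

*Proof.* The part of $E$ that raises $m$ by $q$ is $J_+^q$ times a polynomial in $J_z$ of degree at most $D-q$. Hence $e_q=\omega p$, where $\deg p\le D-q$ and
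$$\omega(x)^2=\prod_{i=-(q-1)/2}^{(q-1)/2}\big((J+\tfrac12+i)^2-x^2\big).$$

Let $L=J-q/2$. The polynomial $\omega^2|p|^2$ has degree at most $2D$ and is bounded by 1 at the $2L+1$ equally spaced points of $[-L,L]$. By the Coppersmith–Rivlin theorem [17], a polynomial of degree $k\le M$ bounded by 1 at $M+1$ equally spaced points is at most $Ce^{Ck^2/M}$ between them. So $|\omega p|\le C$ on $[-L,L]$.

Comparing factors gives $\omega(x)^2\ge(L^2-x^2)^q$ on $[-L,L]$. It also gives $|\omega(z)|^2\le e^{Cq^2/J}|L^2-z^2|^q$ for $|z|\le L/2$, where $q^2/J\le4$. Thus
$$Q(X,Y,Z)=L^q(X+iY)^qp(LZ)$$
is a polynomial of degree at most $D$ bounded by $C$ on the real unit sphere. It remains to estimate $L^q\zeta^qp(LZ)$, where $Z=z/L$ and $\zeta=\sqrt{1-Z^2}$.

Any $w\in\mathbb C^3$ with $w\cdot w=1$ equals $\cos(i\tau)u_1+\sin(i\tau)u_2$ for real orthonormal $u_1,u_2$, with $\sinh\tau=|\operatorname{Im}w|$. On the corresponding great circle, $Q$ is a bounded trigonometric polynomial of degree at most $D$. Therefore $|Q(w)|\le Ce^{D\tau}\le Ce^{D|\operatorname{Im}w|}$.

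Take $w=(\zeta\cosh s,\,-i\zeta\sinh s,\,Z)$ with $0\le s\le\sqrt3\,|\operatorname{Im}Z|$. Then $X+iY=\zeta e^s$. Since $|\operatorname{Im}\zeta|\le C\delta|\operatorname{Im}Z|$ and $\operatorname{Re}\zeta=1+O(\delta^2)$, we obtain
$$|L^q\zeta^qp(LZ)|\le C\exp\Big((1+C\delta^2)D\sqrt{s^2+(\operatorname{Im}Z)^2}-qs\Big).$$
For $q=0$ choose $s=0$. For $q=g\ge\sqrt3D/2$ choose $s=\sqrt3\,|\operatorname{Im}Z|$. ∎

*Proof of Theorem III.1.* Put $\rho=\pi\eta/(2+\eta)$. By the lemma and the hypothesis on $J$, we can fix $\delta=\delta(\eta)$ so that for large $t$
$$|e_q(m_0+Kgu)|\le Ce^{(2\pi\sigma_q-\rho)|\operatorname{Im}u|}\quad\text{for }|\operatorname{Re}u|\le\delta t+1,\ |\operatorname{Im}u|\le\delta t/2.\tag{A1}$$
Set $\lambda=\rho/\delta$ and $H_q(u)=e^{-\lambda u^2/t}e_q(m_0+Kgu)$. Let $|v_j\rangle$ be the unnormalized codewords. They have disjoint supports, and $\langle v_j|v_j\rangle\ge1/2$.

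Since $2g>D$, the operator $E$ connects the level $l$ only to the levels $l$ and $l\pm1$.

- The terms $l\to l$ contribute $\sum H_0(u)$ over $u\in j/K+\mathbb Z$ to $\langle v_j|E|v_j\rangle$.
- The terms $l\to l+1$ with $l=j+K\nu$ carry the phase $e^{-i\pi(2l+1)/2K}$, which is a constant times $(-1)^\nu$. Up to a factor of modulus at most 1, they contribute $\sum_\nu(-1)^\nu H_g(u_j+\nu)$, where $u_j=(j+\frac12)/K$.
- The terms $l\to l-1$ are handled by passing to $E^\dagger$.

All these sums are truncated at $|u|=\delta t+O(1)$. The alternating sum is, up to sign, a sum of residues of $H_g(u)\,\pi/\sin\pi(u-u_j)$. The difference of two diagonal sums is a sum of residues of
$$\pi H_0(u)\big[\cot\pi(u-j/K)-\cot\pi(u-j'/K)\big].$$

Integrate around a rectangle with horizontal sides at $\operatorname{Im}u=\pm\delta t/2$. Place its vertical sides within distance 1 of $\pm\delta t$ and at distance at least $1/4$ from all poles. On this contour the two kernels are bounded by $Ce^{-\pi|\operatorname{Im}u|}$ and $Ce^{-2\pi|\operatorname{Im}u|}$, respectively. By (A1), each integrand at $u=x+iy$ is at most
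$$C\exp\big(-\rho|y|+\lambda(y^2-x^2)/t\big)\le C\exp\big(-\rho|y|/2-\lambda x^2/t\big)\le Ce^{-\rho\delta t/4}.$$
The $O(1)$ terms near the truncation points obey the same bound. So the alternating sums, and the differences of the diagonal sums, are $O(te^{-\rho\delta t/4})$.

The case $E=I$ shows that the squared norms of the $|v_j\rangle$ agree to the same accuracy. Hence $V^\dagger EV$ is a scalar plus three matrices, each with at most one nonzero entry per row and column, and all these entries are $O(te^{-\rho\delta t/4})$. The theorem follows with $c=\rho\delta/5$. ∎

## Appendix B. A lemma on the circle-packing function

Let $f$ be as in Theorem II.2, viewed as a function of the radius. Write $\mathcal J_\nu$ for the Bessel functions, and put
$$v=\tfrac{\sqrt3}2,\qquad\kappa=\frac\pi v=3.6275\ldots,\qquad U(k)=\frac{\hat f(k/2\pi)}{v},\qquad h(z)=\frac{2\mathcal J_1(z)}z .$$

**Lemma B.1.** *If $0<r\le1$ and $0<k\le\kappa r$, then $U(k)>f(r)$.*

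We use tabulated Bessel values and three standard facts:

- $\mathcal J_0$ decreases to its minimum $-0.40276\ldots$ at $3.83\ldots$, and is at most $0.3002$ afterwards.
- $|\mathcal J_0(z)|\le\sqrt{2/(\pi z)}$.
- $\mathcal J_0(z)$ and $h(z)$ are decreasing convex functions of $z^2$ for $0\le z\le3.8$.

*Proof.* Fourier inversion gives
$$U(k)=\frac1v\int f(x)\mathcal J_0(k|x|)\,dx,\qquad f(r)=\int\mathcal J_0(kr)\,d\mu(k),$$
where $d\mu=U(k)\,k\,dk/(2\kappa)$ is a probability measure.

**Step 1: Poisson summation.** Let $\Lambda$ be the hexagonal lattice with minimum distance 1. Its covolume is $v$, and its dual has minimum distance $1/v$. Poisson summation over $\Lambda$ forces $f$ and $\hat f$ to vanish at the nonzero points of $\Lambda$ and $\Lambda^*$, respectively. Summing over translates then gives
$$\sum_{y\in\Lambda}f(x+y)=1,\qquad U\le1.\tag{B1}$$
Summing over $(2\kappa/k)\Lambda$ gives $1+6U(k)\le4\kappa^2/k^2$ for $k\le2\kappa$. In particular,
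$$U(k)\le0.1213\quad\text{for }5.52\le k\le2\pi.\tag{B2}$$

Let $F(y)$ and $G(y)$ be the integrals of $f$ and $\hat f$ over a line at distance $|y|$ from the origin. Then $G$ is the one-dimensional Fourier transform of the restriction of $f$ to a line through the origin, and $F(0)=G(0)$. Put
$$p=2\sum_{j\ge1}G(j),\qquad p'=2\sum_{j\ge1}|F(j)|.$$
One-dimensional Poisson summation gives $G(0)+p=\sum_{j\in\mathbb Z}f(j)=1$ and $F(0)-p'=\sum_{j\in\mathbb Z}\hat f(j)\ge v$. Therefore
$$p+p'\le1-v.\tag{B3}$$

In polar coordinates, with $s=k/2\pi$,
$$G(y)=\frac1\pi\int_{s>y}\frac{d\mu}{\sqrt{s^2-y^2}},\qquad p=\int\nu(s)\,d\mu,\qquad p'=\int_{|x|>1}|f|\,\nu(|x|)\,dx,$$
where $\nu(s)=\frac2\pi\sum_{1\le j<s}(s^2-j^2)^{-1/2}$. For $s>1$ we have
$$\nu(s)\ge\frac2{\pi\sqrt3}\max\big(1,\sqrt{2/s}\big).$$
This is direct for $s\le2$, and for $s>2$ it follows by bounding each term below by $1/s$. Consequently,
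$$w:=\frac1v\int_{|x|>1}|f|\le\pi p',\qquad\int_{k>2\pi}|\mathcal J_0(kr)|\,d\mu\le\sqrt{\frac3{8r}}\;p.\tag{B4}$$

**Step 2: the annulus.** For $\frac12\le\rho\le1$, Poisson summation with step $\rho$ gives
$$\rho f(\rho)=\frac{1-p-\rho}2+\sum_{j\ge1}G(j/\rho)+\rho\sum_{j\ge2}|f(j\rho)|.\tag{B5}$$
By (B3), $f\ge0$ on $[\frac12,v]$. For $\rho\in[v,1]$, summation over $\rho\Lambda$ gives $1+6f(\rho)\ge\rho^{-2}$. So $f\ge0$ on all of $[\frac12,1]$.

Let $b(\rho)=1-4(1-\rho)^2$ on $[\frac12,1]$, and $b=0$ elsewhere. We claim that
$$I:=\frac1v\int f(x)\,b(|x|)\,dx\le\frac\kappa{16}+\frac\kappa9\,p+0.312\,w.\tag{B6}$$
To see this, integrate (B5) against $2\kappa\,b(\rho)\,d\rho$. The first term gives $\kappa/16-\kappa p/3$.

The last term gives $\frac1v\int_{|x|>1}|f|\sum_{j\ge2}j^{-2}b(|x|/j)\,dx$. The inner sum is at most $\frac14+\frac5{81}$ for $|x|\le2$, at most $\frac19+\frac1{16}+\frac1{25}$ for $2<|x|\le3$, and at most $\sum_{j\ge4}j^{-2}$ beyond that. Each of these is below $0.312$.

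For the middle term it suffices to show $\int b(\rho)G(j/\rho)\,d\rho\le\frac49G(j)$. By the formula for $G$, this follows from
$$\Psi(y):=\int_y^1b(\rho)\,\rho\sqrt{\frac{1-y^2}{\rho^2-y^2}}\,d\rho\le\frac49\qquad(0<y<1).$$
The function $\Psi$ increases for $y\le\frac12$. For $y\ge\frac12$, put $E=1-y^2\le\frac34$ and substitute $X=1-\rho^2=E(1-z^2)$. The binomial series gives $b\le1-X^2-\frac12X^3-\frac5{16}X^4-\frac7{32}X^5$, so
$$\Psi=E\int_0^1b\,dz\le E-\tfrac8{15}E^3-\tfrac8{35}E^4-\tfrac8{63}E^5-\tfrac8{99}E^6 .$$
This polynomial is concave. At $E=\frac58$ its value is below $0.443$ and its slope lies in $(0,0.009)$. It is therefore below $\frac49$ on $[0,\frac34]$, which proves (B6).

**Step 3: a lower bound on $U$.** Fix $0<k\le\kappa$ and put $c=\mathcal J_0(k/2)>0.331$. Let $\psi$ be the $\Lambda$-periodic function equal to $\mathcal J_0(k|x|)$ on the disk $|x|\le\frac12$, and to $c$ outside the translates of this disk. By (B1),
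$$\frac1v\int f\psi=A:=c+\frac\kappa4\big(h(k/2)-c\big).$$
For $|x|\ge1$ we have $\psi(x)-\mathcal J_0(k|x|)\ge d:=\min\big(c-\mathcal J_0(k),\,0.03\big)$.

Let $\bar\psi(\rho)$ be the average of $\psi$ over the circle of radius $\rho\in[\frac12,1]$. We claim that
$$\bar\psi(\rho)-c\le\tfrac23(1-c)\,b(\rho),\qquad c-\mathcal J_0(k\rho)\le\big(c-\mathcal J_0(k)\big)\,b(\rho).\tag{B7}$$

For the first inequality, convexity gives $\mathcal J_0(ky)-c\le(1-c)(1-4y^2)$ for $y\le\frac12$. Only the six neighboring disks contribute. At angle $\theta$ from the center of one of them, $1-4y^2=b-16\rho\sin^2(\theta/2)$, and this is positive only if $|\theta|\le\pi/6$. There $|\sin(\theta/2)|\ge\sigma|\theta|/2$ with $\sigma=\frac{12}\pi\sin\frac\pi{12}$. Also $b/\rho\le8-4\sqrt3=\sec^2\frac\pi{12}$. Hence
$$\frac{\bar\psi-c}{1-c}\le\frac3\pi\int(b-4\rho\sigma^2\theta^2)_+\,d\theta=\frac{2b}{\pi\sigma}\sqrt{\frac b\rho}\le\frac{2b}3 .$$

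For the second inequality, both sides vanish at $\rho=\frac12$ and agree at $\rho=1$. By the monotone form of l'Hôpital's rule, it suffices that $\mathcal J_1(k\rho)/(1-\rho)$ be increasing. This amounts to
$$S(z):=\mathcal J_1(z)+(k-z)\mathcal J_1'(z)\ge0\qquad(0\le z\le k).$$
We have $S'=(k-z)\mathcal J_1''$. Moreover $4\mathcal J_1''=\mathcal J_3-3\mathcal J_1<0$ on $(0,3.5]$, because $\mathcal J_3/\mathcal J_1$ increases there and is below 3 at $3.5$. So $S$ decreases up to $\min(k,3.5)$. If $k\le3.5$, then $S\ge\mathcal J_1(k)>0$. Otherwise, on $[3.5,k]$ the bound $|\mathcal J_1'|\le\frac12$ gives
$$S\ge\mathcal J_1(\kappa)-\tfrac12(\kappa-3.5)>0.083-0.064>0.$$
This proves (B7).

Put $a=\frac23+\frac c3-\mathcal J_0(k)$. Since $f\ge0$ on the annulus and $f\le0$ outside it, (B7) and (B6) give
$$U(k)\ge A-aI+dw\ge A-\frac{\kappa a}{16}-\frac{\kappa a}9\,p-(0.312a-d)\,w.\tag{B8}$$
For $\gamma\ge0.281$ we have $\gamma/3>1-\kappa/4$. Since also $c\le h(k/2)$,
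$$A-\gamma a\ge Y_\gamma(k):=\Big(1-\frac\gamma3\Big)h(k/2)+\gamma\Big(\mathcal J_0(k)-\frac23\Big).$$
Dropping $d$ in (B8) and using (B3) and (B4) yields
$$U(k)\ge Y_{0.36}(k),\tag{B9}$$
because $\kappa/9<0.312\pi$ and $\kappa/16+0.312\pi(1-v)<0.36$.

**Step 4: upper bounds on $f$.** Let $0<z\le1.86$. Then $\mathcal J_0(z)>0.3002$, so $\mathcal J_0(kr)\le\mathcal J_0(z)$ whenever $kr\ge z$. Using $U\le1$ in the range $kr<z$, we get
$$f(r)\le\mathcal J_0(z)+\frac{z^2\mathcal J_2(z)}{4\kappa r^2}.\tag{B10}$$

For $r$ near 1 we estimate differently. When $k\le2\pi$, the factor $\mathcal J_0(kr)$ is positive only if $kr<j_1$ or $j_2<kr\le k$, where $j_1=2.4048\ldots$ and $j_2=5.5200\ldots$ are the first two zeros of $\mathcal J_0$. The first range contributes at most
$$\frac{j_1\mathcal J_1(j_1)}{2\kappa r^2}\le\frac{0.1721}{r^2}.$$
In the second range $\mathcal J_0(kr)\le\mathcal J_0(k)$, so by (B2) it contributes at most
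$$\frac{0.1213}{2\kappa}\Big[k\mathcal J_1(k)\Big]_{j_2}^{2\pi}<0.0092.$$
Together with (B4), this gives
$$f(r)\le\frac{0.1721}{r^2}+0.0092+\sqrt{\frac3{8r}}\;p.\tag{B11}$$

We combine (B11) with (B8) so that (B3) is used only once. Monotonicity of $\mathcal J_0$ on the three ranges $k\le2.4$, $2.4\le k\le3.2$, and $k\ge3.2$ shows that $a<1.222$. If $d<0.03$, then $a=\frac23(1-c)+d<0.48$. In either case
$$\pi(0.312a-d)\le\frac{\kappa a}9+\sqrt{\frac38}.$$
By (B4), the terms of $U(k)-f(r)$ involving $p$ and $w$ therefore cost at most $\big(\kappa a/9+\sqrt{3/(8r)}\big)(p+p')$. Since $\kappa/16+\kappa(1-v)/9<0.281$, we obtain
$$U(k)-f(r)\ge Y_{0.281}(k)-\frac{0.1721}{r^2}-\frac{0.0821}{\sqrt r}-0.0092.\tag{B12}$$

**Step 5: comparison.** The functions $Y_\gamma$ decrease on $[0,\kappa]$, so we may replace $k$ by $\kappa r$ on the right of (B9) and (B12). Put $u=r^2$.

For $u\le0.2$, (B9) gives $U(k)\ge1-0.1175\kappa^2u\ge1-1.55u$. The choice $z=2r\sqrt\kappa$ in (B10) gives
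$$f(r)\le h(z)\le1-\frac{\kappa u}2+\frac{\kappa^2u^2}{12}\le1-1.59u.$$

For $u\ge0.2$, we use that $Y_\gamma(\kappa\sqrt u)$ is convex in $u$, with
$$u\,\frac{dY_\gamma}{du}=-\Big(1-\frac\gamma3\Big)\mathcal J_2(k/2)-\frac{\gamma k}2\,\mathcal J_1(k),\qquad k=\kappa\sqrt u.$$
Its tangents at $k=2$ and $k=3.2$ give, respectively,
$$Y_{0.36}\ge0.9238-1.0158u,\qquad Y_{0.281}\ge0.7187-0.4504u.$$

On $[0.2,0.42]$, compare the first line with $0.3051+0.0765/u$, which bounds (B10) at $z=1.86$. On $[0.42,1]$, compare the second line with the terms $0.1721/u+0.0821u^{-1/4}+0.0092$ of (B12). Both comparison functions are convex, so it is enough to check the endpoints:

| interval | $u$ | line | comparison function |
|---|---|---|---|
| $[0.2,0.42]$ | $0.2$ | $0.7206$ | $0.6876$ |
| $[0.2,0.42]$ | $0.42$ | $0.4971$ | $0.4873$ |
| $[0.42,1]$ | $0.42$ | $0.5295$ | $0.5210$ |
| $[0.42,1]$ | $1$ | $0.2683$ | $0.2634$ |

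The line is higher in each case. ∎

## Appendix C. Proof of Theorem III.2

Let $\Pi_k$ be the orthogonal projection onto the spherical tensors of rank $k$. For $W:\mathbb C^K\to\mathcal H_J$ with $\|W\|_2=1$ and columns $w_i$, define
$$A_k=\|\Pi_k(WW^\dagger)\|_2^2,\qquad B_k=\sum_{i,j}\big\|\Pi_k(|w_i\rangle\langle w_j|)\big\|_2^2 .$$
Then $\sum A_k\le1$ and $\sum B_k=1$. If $\sigma$ runs over an orthonormal basis of the traceless Hermitian $K\times K$ matrices, then
$$B_k-A_k/K=\sum_\sigma\|\Pi_k(W\sigma W^\dagger)\|_2^2 .\tag{C1}$$

Identify $\mathcal H_J$ with the symmetric subspace of $n$ qubits. The Legendre expansion of $((1+x)/2)^n$ shows that the rank-$k$ part of a coherent-state projector has squared norm $(2k+1)c_n(k)$, where
$$c_n(k)=\frac1{n+1}\prod_{i=1}^k\frac{n+1-i}{n+1+i}.$$

The first lemma is the symmetric case of Rains's identity for unitary weight enumerators [18].

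**Lemma C.1.** *Let $\varrho_s$ be the reduction of $WW^\dagger$ to $s$ qubits. Then*
$$\operatorname{tr}\varrho_s^2=\sum_k\frac{c_s(k)}{c_n(k)}A_k=\sum_k\frac{c_{n-s}(k)}{c_n(k)}B_k .$$

*Proof.* The partial trace commutes with rotations and maps coherent states to coherent states. By Schur's lemma, it multiplies squared norms in rank $k$ by $c_s(k)/c_n(k)$. This gives the first equality.

Now write each $w_i$ as a matrix $X_i$ across the cut, so that $\operatorname{tr}\varrho_s^2=\sum_{i,j}\|X_i^\dagger X_j\|_2^2$. Each term is the squared norm of the reduction of $|w_j\rangle\langle w_i|$ to the other $n-s$ qubits. This gives the second equality. ∎

The next lemma concentrates a code near a coherent state at a small cost in distance.

**Lemma C.2.** *Let a code have order-$t$ defect $\varepsilon$, let $D+2\ell\le2t$, and put $\omega=\sum_{k\le\ell}(2k+1)c_n(k)$. There are a map $W$ with $\|W\|_2=1$ and a coherent state $|\Omega\rangle$ such that*
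$$\langle\Omega|WW^\dagger|\Omega\rangle\ge\frac\omega2,\qquad\sum_{k\le D}(B_k-A_k/K)\le\frac{4K^3\varepsilon^2}{\omega^2}.$$

*Proof.* Let $M_\Omega=\sum_{k\le\ell}\Pi_k(|\Omega\rangle\langle\Omega|)\in\mathcal T_\ell$. This operator is Hermitian and commutes with the rotations about $\Omega$. Hence $M_\Omega|\Omega\rangle=\omega|\Omega\rangle$. By Schur's lemma, $\int M_\Omega^2\,d\Omega=(\omega/N)I$, where $d\Omega$ is the uniform probability measure on the sphere.

Draw $\Omega$ with density $N\|M_\Omega V\|_2^2/(\omega K)$, and put $W_\Omega=M_\Omega V/\|M_\Omega V\|_2$. The overlap $\langle\Omega|W_\Omega W_\Omega^\dagger|\Omega\rangle$ has mean $\omega$ and is at most 1. It is therefore at least $\omega/2$ with probability at least $\omega/2$.

Fix $\sigma$, and let $e_\sigma(\Omega)$ be the Hilbert–Schmidt norm of $\sum_{k\le D}\Pi_k(W_\Omega\sigma W_\Omega^\dagger)$. Let $E_\Omega$ be this operator divided by its norm, or zero if it vanishes. Then
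$$E=\frac N\omega\int M_\Omega E_\Omega M_\Omega\,d\Omega$$
belongs to $\mathcal T_{2t}$, and $\|E\|\le1$ by the Cauchy–Schwarz inequality. Consequently,
$$K\,\mathbb E\,e_\sigma=\operatorname{tr}(\sigma V^\dagger EV)\le\sqrt K\,\varepsilon .$$
Summing over $\sigma$ gives $\mathbb E\sum_\sigma e_\sigma\le K^{3/2}\varepsilon$. So some $\Omega$ with overlap at least $\omega/2$ has $\sum_\sigma e_\sigma\le2K^{3/2}\varepsilon/\omega$. Now apply (C1). ∎

*Proof of Theorem III.2.* Suppose the theorem fails. Then there is a sequence of $K$-dimensional codes with $t\to\infty$, $\varepsilon\to0$, and $J\le(1-\eta)\sqrt3Kt^2/\pi$. If $n\le2t$, then $\mathcal T_{2t}$ contains all operators and $\varepsilon\ge1$. Hence $N\to\infty$.

Put $R=(Kv)^{-1/2}$, where $v=\sqrt3/2$. The hypothesis on $J$ reads $2t\ge R\sqrt{\pi n/(1-\eta)}$. For a small fixed $\theta>0$, we may therefore apply Lemma C.2 with
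$$D=\lfloor R\sqrt{\pi N}\rfloor,\qquad\ell=\lfloor\theta\sqrt N\rfloor .$$
Here $\omega\to1-e^{-\theta^2}>0$.

For the resulting $W$, spread the masses $A_k$ and $B_k$ uniformly over the circle of radius $k/\sqrt{\pi N}$ in $\mathbb R^2$. This defines radial measures of mass at most 1. Pass to a subsequence along which they converge vaguely, to $\alpha$ and $\beta$. By (C1) and Lemma C.2,
$$\beta=\alpha/K\quad\text{on }|x|<R.\tag{C2}$$

Fix $a>0$ and let $s/n\to1/(1+a)$. The product formula gives
$$\frac{c_s(k)}{c_n(k)}-(1+a)e^{-ak^2/N}\to0,$$
uniformly for $k=O(\sqrt N)$. Both terms decrease in $k$, so the convergence is uniform in all $k$. For $n-s$ the same holds with $1/a$ in place of $a$. Lemma C.1 now yields
$$\int e^{-\pi a|x|^2}d\alpha=\frac1a\int e^{-\pi|x|^2/a}d\beta\qquad(a>0).\tag{C3}$$
Also $\operatorname{tr}\varrho_s^2\ge\langle\Omega|WW^\dagger|\Omega\rangle^2\ge\omega^2/4$, so both measures are nonzero.

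By (C3) and uniqueness for the Laplace transform, $\alpha$ has the continuous density $\hat\beta$. Since $\hat\beta(0)=\beta(\mathbb R^2)>0$, the measure $\alpha$ gives positive mass to the punctured disk $0<|x|<R$.

Let $\varphi(x)=f(x/R)$, so that $\hat\varphi(x)=U(2\pi R|x|)/K$. Write $r=|x|/R$ and note that $2\pi R|x|=2\kappa r/K$. The sign conditions on $f$ and (C2) give
$$\frac1K\int_{r<1}U(2\kappa r/K)\,d\alpha\le\int\hat\varphi\,d\alpha=\int\varphi\,d\beta\le\frac1K\int_{r<1}f(r)\,d\alpha .$$
Since $K\ge2$, Lemma B.1 shows that $U(2\kappa r/K)>f(r)$ for $0<r<1$. This is a contradiction. ∎
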